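\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\CpS}{CpS}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Int}{int}

\title{A short proof of the fillability obstruction\\ for high-dimensional confoliations}
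\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Cardona and Gironella that a confoliated bordered Legendrian open book obstructs semi-positive weak symplectic fillings. Holomorphic curves are controlled through the Levi convexity of the boundary alone. As a result, the proof needs no pluri-subharmonic collar function, no model near the boundary of the open book, and no special transversality theorem. It also shows that two hypotheses of the original statement, geodesibility and asphericity, can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

A contact $3$-manifold containing an overtwisted disk has no weak symplectic filling. The proof, due to Gromov \cite{Gro85} and Eliashberg \cite{Eli90}, grows a family of holomorphic disks out of the center of the overtwisted disk and shows that this family has nowhere to end. Niederkr\"uger \cite{Nie06} carried the argument to higher dimensions using the plastikstufe. Massot, Niederkr\"uger and Wendl \cite{MNW} extended it to weak fillings and to \emph{bordered Legendrian open books}, or \emph{bLobs}. Both works deal with semi-positive fillings; see \cite{SSZ} for a treatment of the contact case by polyfolds.

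Confoliations were introduced by Eliashberg and Thurston \cite{ET} as a class of plane fields containing both contact structures and foliations. In dimension three, holomorphic disks attached to a confoliated boundary were studied by Hind \cite{Hin97} through contact approximations, and by Gaussier and Sukhov \cite{GS} directly.

\subsection{High-dimensional confoliations}

In higher dimensions, Cardona and Gironella \cite{CG} equip a confoliation $\xi=\ker\alpha$ with a cone $\CS_{\xi,\mu}$ of non-degenerate two-forms, and define \textbf{weak symplectic fillings} of the resulting \textbf{c-symplectic confoliation}. Their obstruction to fillability is the \textbf{confoliated bLob}: the product of a contact bLob with a closed symplectic manifold $Y$ containing a weakly exact Lagrangian. The definitions are recalled in Section~\ref{sec:defs}.

Their theorem makes three assumptions on the confoliation. It must be \textbf{tame}, which provides a complex structure on $\xi$ adapted to $\d\alpha$. It must be \textbf{geodesible}: for some choice of $\alpha$, there is a vector field $R$ with $\alpha(R)=1$ and $\iota_R\d\alpha=0$. Lastly, it must be \textbf{aspherical}, which rules out holomorphic spheres in the boundary of a filling. Geodesibility serves to obtain a maximum principle, and is assumed for the same purpose in the recent work \cite{GY}.

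\subsection{Main result}

We prove the obstruction under the first assumption only.

\begin{theorem}\label{thm:main}
Let $(\xi,\CS_{\xi,\mu})$ be a tame c-symplectic confoliation on a closed oriented $(2n+1)$-manifold $M$, possibly disconnected, and let $\tilde N\subset M$ be a confoliated bLob. Then $(\xi,\CS_{\xi,\mu})$ has no semi-positive weak symplectic filling for which $\tilde N$ is transversely-exact.
\end{theorem}

This contains \cite[Theorem 1.1]{CG}. Indeed, the additional boundary components of a semi-filling are required there to carry tame confoliations too, so we may take for $M$ the whole boundary.

The proof is again by filling with holomorphic disks. It is shorter than the one in \cite{CG} for the following reasons.
\begin{enumerate}
\item We do not look for a pluri-subharmonic function near $M$. Hopf's maximum principle tolerates lower order terms, so it is enough that $M$ be Levi convex, and this only involves the almost complex structure $J$ \emph{along} $M$. We may therefore perturb $J$ right up to the boundary. Geodesibility, the patching in \cite[Section 5.1]{CG} and the constrained transversality theorem in \cite[Section 5.2]{CG} are no longer needed.
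\item We tilt the bLob so that its boundary becomes a regular closed leaf. Disks then cannot touch this boundary, and no local model is needed there.
\item Near the binding, we use the ordinary translation-invariant $J$ of the collar, for which holomorphic coordinates can be written down. No symplectic model has to be embedded and glued in.
\item Spheres in $M$ may exist, but they cannot be attached to a limit of our disks. This makes asphericity unnecessary.
\end{enumerate}

\begin{remark}
The ingredients have earlier sources; the contribution here is to combine them in the confoliated setting. The estimate \eqref{eq:levi} is that of Diederich and Sukhov \cite[Section 4]{DS}. They deduce from it that disks cannot touch a Levi convex boundary from inside, and the transversality statement at boundary points is in \cite[Proposition 2.6]{GS}. Both papers argue through an exhaustion function, whereas we feed the estimate directly into Hopf's lemma. The tilting is classical in dimension three, and is described in all dimensions in \cite{Nie14}; the plastikstufe of \cite{Nie06} has a regular boundary by definition. The Bishop family, its uniqueness and the final count along a path follow \cite{Nie06}, and a cylindrical model near the binding also appears in \cite[Section 3.1]{SSZ}. The deformation of the symplectic form is the one of \cite{MNW,CG}, verified here by Thurston's argument \cite{Thu76}.
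\end{remark}

We use no lemma of \cite{CG} and no earlier non-fillability result. The outside inputs are Hopf's maximum principles, the coisotropic neighborhood theorem, Gromov compactness, and the basic Fredholm theory of holomorphic curves.

\subsection*{Organization of the paper}
Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:levi} the maximum principle. In Section~\ref{sec:normal} we normalize the bLob and the filling, and describe the holomorphic curves near them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Confoliations, fillings and confoliated bLobs}\label{sec:defs}

\subsection{Tame confoliations and their fillings}

Let $\xi=\ker\alpha$ be a cooriented hyperplane field on $M^{2n+1}$. Its \textbf{characteristic distribution} is $\cK=\ker(\d\alpha\vert_\xi)$, whose rank may vary. A complex structure $J_\xi$ on $\xi$ is \textbf{tamed by $\CpS_\xi$} if
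\[
\d\alpha(v,J_\xi v)\geq 0 \quad\text{for all } v\in\xi,\qquad\text{with equality exactly when } v\in\cK .
\]
This implies $J_\xi\cK=\cK$.

\begin{definition}
Suppose that $\alpha\wedge\d\alpha^n\geq0$, and let $\mu$ be a two-form on $\xi$ which is non-degenerate on $\cK$. Let $\CS_{\xi,\mu}$ be the cone of forms $f_1\mu+f_2\,\d\alpha\vert_\xi$, with $f_1,f_2$ positive functions. The pair $(\xi,\CS_{\xi,\mu})$ is a \textbf{c-symplectic confoliation} if all these forms are non-degenerate. It is \textbf{tame} if each of them tames some $J_\xi$ which is also tamed by $\CpS_\xi$.
\end{definition}

A \textbf{weak symplectic filling} is a compact symplectic manifold $(W,\Omega)$ with oriented boundary $M$, such that $\omega=\Omega\vert_{TM}$ restricts on $\cK$ to a positive function times $\mu$, is non-degenerate on $\xi$, and spans together with $\CS_{\xi,\mu}$ a cone of non-degenerate forms.\footnote{The cone includes the ray $\omega+s\,\d\alpha$. Its non-degeneracy is part of the notion of symplectic filling of a confoliation in \cite[Section 2.4]{CG}, where it is used to attach cylindrical ends. For contact structures it is the condition defining weak fillings in \cite{MNW}.} For a weak filling of a tame c-symplectic confoliation, we therefore have:
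\begin{enumerate}
\item[(F1)] $\alpha\wedge(\omega+s\,\d\alpha)^n>0$ for all $s\geq0$;
\item[(F2)] there is a $J_\xi$ tamed by $\CpS_\xi$ whose restriction to $\cK$ is tamed by $\omega$.
\end{enumerate}
Neither condition depends on the choice of $\alpha$. As $\dim W=2n+2$, the filling is \textbf{semi-positive} if every spherical class $A$ with $\Omega(A)>0$ and $c_1(A)\geq 2-n$ has $c_1(A)\geq0$.

\subsection{Confoliated bLobs}

\begin{definition}
A \textbf{contact bLob} in a contact manifold $(U^{2k+1},\xi_U)$ is a compact connected $(k+1)$-dimensional submanifold $N_c$ with non-empty boundary, together with the following data.
\begin{itemize}
\item[-] A non-empty closed submanifold $B\subset\Int N_c$ of codimension $2$, the \textbf{binding}.
\item[-] A fibration $\theta\colon N_c\setminus B\to S^1=\R/2\pi\mathbb Z$ with fibers transverse to $\partial N_c$, equal to $\arg z$ on a tubular neighborhood $\{|z|<\varepsilon\}\times B$, where $z=x+iy$.
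\end{itemize}
The fibers of $\theta$ and the boundary $\partial N_c$ are required to be Legendrian, and $TN_c\subset\xi_U$ holds only along $B\cup\partial N_c$.\footnote{This last property is recorded in \cite[Remark 4.3]{CG}. It can always be arranged. By the observation ($*$) in the proof of Lemma~\ref{lem:blob}, any other such points form a Legendrian hypersurface transverse to the fibers. One cuts $N_c$ along it and keeps a piece meeting $B$.}
\end{definition}

\begin{definition}\label{def:blob}
A \textbf{confoliated bLob} is a submanifold $\tilde N=N_c\times Y$ of an open subset $V=U\times Y$ of $M$, with $Y$ closed and connected of dimension $2(n-k)$ and $0<k\leq n$, such that:
\begin{enumerate}
\item $\cK=TY$ on $V$;
\item $N_c$ is a contact bLob for the contact structure induced on the slices $U\times\{\mathrm{pt}\}$;
\item there is a non-empty closed submanifold $L\subset Y$ which is Lagrangian for $\mu$ in each leaf $\{\mathrm{pt}\}\times Y\subset\tilde N$, and every smooth disk $u$ in such a leaf with boundary on $L$ and $u^*\mu\geq0$ has $u^*\mu=0$.
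\end{enumerate}
It is \textbf{transversely-exact} for a weak filling if, after shrinking $U$, one has $\omega\vert_V=\omega_Y+\d\beta$, where $\omega_Y$ is a symplectic form on $Y$ and $\beta$ is a one-form on $V$ vanishing on $TY$.
\end{definition}

Here and below, pullbacks under projections are left implicit. In the transversely-exact case $\omega$ restricts to $\omega_Y$ on each leaf, so the third condition holds with $\omega_Y$ in place of $\mu$. We use it in the following form.

\begin{lemma}\label{lem:Y}
For any almost complex structure on $Y$ tamed by $\omega_Y$, all holomorphic spheres, and all holomorphic disks with boundary on $L$, are constant.
\end{lemma}

\begin{proof}
A non-constant holomorphic curve $u$ has $u^*\omega_Y\geq0$ and $u^*\omega_Y\not\equiv0$. For a disk, this contradicts Definition~\ref{def:blob}. From a sphere, we get a smooth disk with the same two properties by wrapping an inner disk once around the sphere and mapping the remaining annulus onto a path that ends on $L$.
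\end{proof}

\section{Restrictions on $J$-curves from Levi convexity}\label{sec:levi}

Let $\rho$ be a function without critical points on an almost complex manifold $(X,J)$, and set
\[
\cL_\rho(v)=-\d(\d\rho\circ J)(v,Jv),\qquad H=\ker\d\rho\cap\ker(\d\rho\circ J).
\]
We call $\{\rho=0\}$ \textbf{Levi convex} if $\cL_\rho\geq0$ on $H$ at all its points. This condition involves only the pullback of $\d\rho\circ J$ to the hypersurface. In particular, \emph{it depends only on the values of $J$ along the hypersurface}. We write $\D$ for the closed unit disk and $\partial_r$ for the radial vector field.

\begin{lemma}\label{lem:hopf}
Suppose that $\{\rho=0\}$ is Levi convex. Let $u$ be a $J$-holomorphic map defined near a point $\zeta_0$ of $\D$, such that $\phi=\rho\circ u$ satisfies $\phi\leq0=\phi(\zeta_0)$. Then either $\phi$ vanishes identically near $\zeta_0$, or $\zeta_0\in\partial\D$ and $\partial_r\phi(\zeta_0)>0$.
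\end{lemma}

\begin{proof}
We work near $u(\zeta_0)$ and denote positive constants by $C$. Choose a metric, and decompose tangent vectors as $v=v'+v''$ with $v'\in H$ and $v''\perp H$. Then $|v''|\leq C(|\d\rho(v)|+|\d\rho(Jv)|)$. The quadratic form $\cL_\rho\vert_H$ depends smoothly on the base point and is non-negative where $\rho=0$, so $\cL_\rho(v')\geq-C|\rho|\,|v|^2$. Hence
\begin{equation}\label{eq:levi}
\cL_\rho(v)\geq-C|\rho|\,|v|^2-C|v|\,\big(|\d\rho(v)|+|\d\rho(Jv)|\big).
\end{equation}
Take $v=\partial u/\partial(\re\zeta)$, which is bounded near $\zeta_0$. As $u$ is holomorphic, $\cL_\rho(v)=\Delta\phi$ and $(\d\rho(v),\d\rho(Jv))=\nabla\phi$. Since $|\phi|=-\phi$, we get $\Delta\phi\geq C\phi-C|\nabla\phi|$, that is,
\[
\Delta\phi+\langle E,\nabla\phi\rangle-C\phi\geq0
\]
for the bounded vector field $E=C\nabla\phi/|\nabla\phi|$, taken to be zero where $\nabla\phi=0$.

Hopf's two principles \cite[Theorem 3.5 and Lemma 3.4]{GT} apply to such an inequality, as the coefficients are bounded, the zeroth order one is negative, and the maximum of $\phi$ is zero. The first says that if $\phi$ vanishes at an interior point of a connected domain, then it vanishes identically. The second says that otherwise its outward derivative is positive at any zero on a smooth part of the boundary. We apply them on the intersection of $\D$ with a small disk around $\zeta_0$.
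\end{proof}

\section{Normal forms, and curves near the bLob}\label{sec:normal}

From now on we suppose, by contradiction, that $(W,\Omega)$ is a semi-positive weak filling for which $\tilde N=N_c\times Y$ is transversely-exact.

\subsection{Normal form for the bLob}

We denote by $\lambda=p\,\d q$ the canonical one-form on $T^*B$.

\begin{lemma}\label{lem:blob}
After shrinking $U$, rescaling $\alpha$, possibly reversing $\theta$, and moving $N_c$ by a small isotopy supported near $\partial N_c$, the following hold.
\begin{enumerate}
\item[(a)] On $V$, the form $\alpha$ is the pullback of a contact form on $U$, also denoted by $\alpha$.
\item[(b)] A neighborhood of $B$ in $U$ is identified with a neighborhood of $\{0\}\times\{0\}\times B$ in $\R_b\times\C_z\times T^*B$, in such a way that
\[
\alpha=\d b+x\,\d y-y\,\d x+\lambda,\qquad N_c=\{b=0,\ p=0\},\qquad\theta=\arg z .
\]
\item[(c)] The form $\alpha\vert_{TN_c}$ vanishes only along $B$, and its kernel along $\partial N_c$ is $T\partial N_c$. On $\Int N_c\setminus B$ it equals $f\,\d\vartheta$, where $f$ is positive and bounded, and $\vartheta$ is a circle-valued map homotopic to $\theta$ and equal to it near $B$.
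\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Z$ is a vector field tangent to $TY=\cK$, the Lie derivative of $\alpha$ along $Z$ is $\iota_Z\d\alpha$, which vanishes on $\xi$. So the flow of $Z$ preserves $\xi$. As $Y$ is connected, $\xi=\xi_U\oplus TY$ for a contact structure $\xi_U$ on $U$, and we choose $\alpha$ accordingly.

We will use twice the following observation, which holds because $\dim N_c>k$:
\[
\d\alpha\vert_{TN_c}\neq0\quad\text{at every point where } TN_c\subset\xi_U. \tag{$*$}
\]
On the connected manifold $N_c\setminus B$ we have $\alpha\vert_{TN_c}=f\,\d\theta$, with $f$ vanishing exactly on $\partial N_c$. Reversing $\theta$ if needed, we assume $f\geq0$.

(b) On a thin tubular neighborhood $A=\{|z|<\varepsilon\}\times B$ of $B$ in $N_c$, we have $\alpha\vert_{TA}=P\,\d x+Q\,\d y$ with $xP+yQ=0$. Hence $\alpha\vert_{TA}=g\,(x\,\d y-y\,\d x)$ for a smooth function $g$, which is positive by ($*$). We rescale the contact form so that $g=1$.

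The Reeb vector field is not tangent to $A$ near $B$. Shrinking $A$, we can therefore choose a hypersurface $S\subset U$ containing $A$ and transverse to the Reeb field. The Reeb flow gives a coordinate $b$ in which $\alpha=\d b+\alpha\vert_{TS}$. In the symplectic manifold $(S^{2k},\d\alpha)$ the submanifold $A$ is coisotropic, since $\d\alpha\vert_{TA}=2\,\d x\wedge\d y$ has a kernel of rank $k-1=\operatorname{codim}_S A$.

By Gotay's theorem \cite{Got82}, two coisotropic embeddings inducing the same two-form differ by a symplectomorphism of neighborhoods. So we may identify $(S,\d\alpha)$ near $A$ with $(\C\times T^*B,\,2\,\d x\wedge\d y+\d\lambda)$ near $\{|z|<\varepsilon,\ p=0\}$. The form $\alpha\vert_{TS}-(x\,\d y-y\,\d x+\lambda)$ is closed and vanishes on $TA$. Near $A$ it is thus equal to $\d g_1$, with $g_1\vert_A=0$. Replacing $b$ by $b+g_1$ gives (b).

(c) By ($*$), $\d f\wedge\d\theta\neq0$ on a thin collar $\{f<\eta\}$ of $\partial N_c$. Choose a function $\chi$ with compact support in $[0,\eta)$ and $\chi'(0)\neq0$, and move each point of the collar along the Reeb flow for the time $\chi(f)$. If $\chi$ is $C^1$-small, the result is again an embedding of $N_c$ in $U$. On the collar it pulls $\alpha$ back to
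\[
f\,\d\theta+\chi'(f)\,\d f .
\]
This form is nowhere zero, and equals $\chi'(0)\,\d f$ along $\partial N_c$. Where $f>0$ it equals $f\,\d\vartheta$, with $\vartheta=\theta-\int_f^\eta\chi'(s)\,\d s/s$. Outside the collar we set $\vartheta=\theta$.
\end{proof}

For the tilted $N_c$, we set
\[
N=N_c\times L,\qquad N^*=(N_c\setminus B)\times L .
\]
Both have dimension $n+1$, and we regard $f$, $\theta$ and $\vartheta$ as functions on them wherever they are defined.

\subsection{Arranging the boundary data}

Fix an almost complex structure $J_Y$ tamed by $\omega_Y$, and a metric on $B$. Let $J_B$ be the almost complex structure on $T^*B$ that sends the vertical lift of a covector to the Levi-Civita horizontal lift of its dual vector. It is compatible with $\d\lambda$, and $-\d(\frac12|p|^2)\circ J_B=\lambda$. Near $B\times Y$, the projection along $\partial_b$ identifies $\xi$ with the tangent bundle of $\C\times T^*B\times Y$.

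\begin{prop}\label{prop:collar}
After attaching a collar to $W$, we may assume that $W$ lies in an open symplectic manifold $(\widehat W,\Omega)$ containing a neighborhood $(-\varepsilon,\varepsilon)_t\times M$ of $M$, in which $W=\{t\leq0\}$, with the following properties.
\begin{enumerate}
\item[(a)] $\Omega$ restricts to $\omega_Y$ on the leaves in $V$, and $\Omega\vert_{TN}=T\,\d\alpha\vert_{TN}$ for a constant $T>0$.
\item[(b)] There is an $\Omega$-tamed $J_0$ on $\widehat W$ which, near $M$, is $t$-invariant, satisfies $-\d t\circ J_0=\alpha$, and restricts on $\xi$ to a complex structure tamed by $\CpS_\xi$.
\item[(c)] Near $B\times Y$, one has $J_0\partial_t=\partial_b$ and $J_0\vert_\xi=i\oplus J_B\oplus J_Y$.
\end{enumerate}
The new filling is still semi-positive.
\end{prop}

\begin{proof}
\emph{The complex structure on $\xi$.} At a point of $V$, the complex structures on $\xi=\xi_U\oplus TY$ satisfying (F2) are the matrices
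\[
\begin{pmatrix}J_1&0\\ K&J_2\end{pmatrix},\qquad J_1\text{ tamed by }\d\alpha,\quad J_2\text{ tamed by }\omega_Y,\quad KJ_1+J_2K=0 .
\]
They form a vector bundle over a product of two contractible spaces, hence a contractible space. We can therefore modify the $J_\xi$ of (F2) inside $V$ so that it equals $i\oplus J_B\oplus J_Y$ near $B\times Y$.

\emph{The symplectic form.} Cut off the form $\beta$ of Definition~\ref{def:blob} so that it has compact support in $V$ and is unchanged near $N_c\times Y$. It still vanishes on the leaves, and so does $\d\beta$. Let $\sigma$ be a function equal to $0$ on $[0,\frac12]$ and to $1$ near $1$. On $[0,1]_s\times M$, consider
\[
\Omega_T=\omega+T\,\d(s\alpha)-\d\big(\sigma(s)\beta\big).
\]
Outside $[\frac12,1]\times\supp\beta$, this form is symplectic by (F1). On that compact set, $\d(s\alpha)$ is pulled back from a symplectic form on $[\frac12,1]\times U$, while the other two terms do not depend on $T$ and restrict to $\omega_Y$ on the leaves. Hence
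\[
\Omega_T^{n+1}=\tbinom{n+1}{k+1}\,T^{k+1}\,\d(s\alpha)^{k+1}\wedge\omega_Y^{n-k}+O(T^k)
\]
there, and $\Omega_T$ is symplectic for large $T$. By the coisotropic neighborhood theorem, $\Omega=\omega+T\,\d(s\alpha)$ on some collar $\{-\varepsilon<s\leq0\}$ of $M$ in $W$; see \cite[Lemma 2.6]{MNW}. So we can attach $([0,1]\times M,\Omega_T)$ to $W$, extend it slightly past $s=1$, and put $t=s-1$. The old filling is a deformation retract of the new one, so semi-positivity is preserved.

The new boundary form is $\omega_T=\omega-\d\beta+T\,\d\alpha$. It equals $\omega_Y+T\,\d\alpha$ near $N_c\times Y$, which gives (a) because $L$ is Lagrangian.

\emph{The almost complex structure.} The open sets $\{v\mid\omega_T(v,J_\xi v)>0\}$ increase with $T$. They cover the unit sphere bundle of $\xi$: for $v\in\cK$ we have $\omega_T(v,J_\xi v)=\omega(v,J_\xi v)>0$, and for $v\notin\cK$ we have $\d\alpha(v,J_\xi v)>0$. By compactness, $\omega_T$ tames $J_\xi$ once $T$ is large.

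Let $R$ be the generator of $\ker\omega_T$ with $\alpha(R)=1$; it equals $\partial_b$ near $B\times Y$. Define a $t$-invariant $J_0$ by $J_0\partial_t=R$ and $J_0\vert_\xi=J_\xi$. Along $M$ we have $\Omega=T\,\d t\wedge\alpha+\omega_T$, so the splitting $\langle\partial_t,R\rangle\oplus\xi$ is $\Omega$-orthogonal and $J_0$ is tamed. It remains tamed on a thin neighborhood of $M$, and we extend it from there to a tamed structure on $\widehat W$.
\end{proof}

\subsection{Model near the binding}

Near $B\times Y$ in $\widehat W$, the projection to $\C\times T^*B\times Y$ is $J_0$-holomorphic. For $\kappa=\frac12(|z|^2+|p|^2)$ this gives $-\d\kappa\circ J_0=\alpha-\d b$. Together with $-\d t\circ J_0=\alpha$, we obtain $\d(\kappa-t)\circ J_0=\d b$. In other words, the function
\[
w=\kappa-t-ib
\]
is holomorphic. We thus have a chart with values in $(\C_w\times\C_z\times T^*B\times Y,\ i\oplus i\oplus J_B\oplus J_Y)$, in which
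\[
W=\{\re w\geq\kappa\},\qquad N=\{w=\tfrac12|z|^2\}\times B\times L .
\]
Set $F=w/(1+w)$ and $h=\re F$. The holomorphic function $F$ is real on $N$. On $W$ it takes values in the disk with diameter $[0,1]$, so that $|F|^2\leq h$. Hence, for a small $\delta>0$,
\[
O=\{\re w\geq\kappa,\ h\leq\delta\}
\]
is a compact neighborhood of $B\times Y$ in $W$, contained in the chart. Each point $a=(\frac12|z|^2,z,q,l)$ of $N^*\cap O$ determines a \textbf{Bishop disk}
\[
u_a\colon\D\to O,\qquad u_a(\zeta)=\big(\tfrac12|z|^2,\ z\zeta,\ q,\ l\big),
\]
with boundary on $N^*$ and $u_a(1)=a$.

We call an almost complex structure $J$ on $\widehat W$ \textbf{admissible} if it is tamed by $\Omega$ and agrees with $J_0$ outside the open set
\[
G=W\setminus(M\cup O).
\]

\subsection{Controlled behavior of curves}

Fix an admissible $J$. From now on, a \textbf{sphere} is a $J$-holomorphic map $S^2\to W$, and a \textbf{disk} is a $J$-holomorphic map $(\D,\partial\D)\to(W,N^*)$. The \textbf{degree} of a disk $u$ is the degree of $\theta\circ u\vert_{\partial\D}$.

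The boundary condition $N^*$ is totally real, also along $\partial N$. Indeed, let $v$ and $Jv$ be tangent to $N^*$. They lie in $TM\cap JTM=\xi$. By Lemma~\ref{lem:blob}(c), the form $\alpha\vert_{TN^*}$ is nowhere zero and integrable, so $\d\alpha(v,Jv)=0$. Hence $v$ and $Jv$ lie in $\cK\cap TN=TL$. As $L$ is Lagrangian, $\Omega(v,Jv)=0$, and so $v=0$.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}
\item[(a)] A sphere meeting $M$ is contained in $M$. A sphere meeting $V$ is constant.
\item[(b)] A non-constant disk $u$ satisfies $u^{-1}(M)=\partial\D$ and is transverse to $M$. Its boundary avoids $\partial N$, and $\vartheta\circ u\vert_{\partial\D}$ has positive derivative. In particular, its degree is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Along $M$ we have $-\d t\circ J=\alpha$, and $\d\alpha(v,Jv)\geq0$ for $v\in\xi$. So $M=\{t=0\}$ is Levi convex. By Lemma~\ref{lem:hopf}, the interior points of a curve in $W$ that are mapped to $M$ form an open and closed subset of the interior. Thus a sphere or disk is either contained in $M$, or maps its interior to $W\setminus M$.

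A curve $u$ contained in $M$ is tangent to $TM\cap JTM=\xi$. Then $u^*\d\alpha=0$, so $u$ is tangent to $\cK$. If $u$ meets a leaf $\{\mathrm{pt}\}\times Y\subset V$, the preimage of this leaf is open and closed, so $u$ is contained in it. It is then constant by Lemma~\ref{lem:Y}. This proves (a), and shows that a non-constant disk is not contained in $M$.

For such a disk, Lemma~\ref{lem:hopf} gives $\partial_r(t\circ u)>0$ along $\partial\D$. The velocity of its boundary loop is $J\partial_ru$, and
\[
\alpha(J\partial_ru)=\d t(\partial_ru)>0 .
\]
A loop in $N$ that touches $\partial N$ is tangent there to $\partial N$, and hence to $\xi$. So the boundary of $u$ avoids $\partial N$, and the last claims follow from $\alpha\vert_{TN}=f\,\d\vartheta$.
\end{proof}

Recall that a curve $u$ is \textbf{regular} if its linearized Cauchy--Riemann operator $D_u$ is onto. The index of $D_u$ is $n+1+m$ for a disk of Maslov index $m$, and $2n+2+2c_1$ for a sphere. On a line bundle over $\D$, such an operator is onto when the Maslov index is at least $-1$. See \cite[Theorem C.1.10]{MS} for these facts.

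\begin{lemma}\label{lem:bishop}
A sphere meeting $O$ is constant, and a disk of degree one meeting $O$ is a reparametrized Bishop disk. Bishop disks are regular and have Maslov index $2$.
\end{lemma}

\begin{proof}
Let $u$ be a sphere or disk meeting $O$, and let $c\leq\delta$ be the minimum of $h\circ u$ on $u^{-1}(O)$. Along the hypersurface $\{h=c\}$ of the chart we have $J=J_0$, and $h$ is the real part of a $J_0$-holomorphic function. So Lemma~\ref{lem:hopf} applies to $\rho=c-h$ at each point where the minimum is attained. Its second alternative cannot occur: at such a boundary point, the Cauchy--Riemann equation identifies $\partial_r(h\circ u)$ with the tangential derivative of $\operatorname{Im}F\circ u$, which is zero. The set where the minimum is attained is therefore open and closed. Thus $u$ lies in $O$ and $h\circ u$ is constant, which forces the holomorphic function $w\circ u$ to be constant.

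The $T^*B$-component of $u$ is constant by Stokes' theorem, since $\lambda$ vanishes on $B$. The $Y$-component is constant by Lemma~\ref{lem:Y}. For a sphere, $z\circ u$ is constant too. For a disk of degree one, $z\circ u$ is holomorphic and maps $\partial\D$ with degree one to a circle centered at $0$. It is thus a multiple of an automorphism of $\D$, as claimed.

At a Bishop disk, $D_u$ is the standard operator $\bar\partial$ on $\C\oplus\C\oplus\C^{n-1}$. The boundary condition is $\R^{n-1}$ in the last summand, and $\dot w=\re(\bar z\dot z)$ in the first two. The subbundle $\{\dot w=0\}$ of $\C\oplus\C$ has boundary condition $\dot z\in iz\R$, of Maslov index $2$. The quotient has boundary condition $\dot w\in\R$, of Maslov index $0$. So $D_u$ is triangular with surjective diagonal entries, and the total Maslov index is $2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

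\subsection{The moduli spaces and their regularity}

Let $\cM_m$ be the space of disks of degree one and Maslov index $m$, modulo the automorphisms of $\D$ fixing $1$. It comes with the evaluation map
\[
\ev\colon\cM_m\to\Int N^*,\qquad [u]\mapsto u(1).
\]
By Lemma~\ref{lem:boundary}, $\vartheta\circ u\vert_{\partial\D}$ is a diffeomorphism, so each class has a unique representative with $\vartheta(u(\pm i))=\vartheta(u(1))\pm\frac\pi2$. By the transversality in the same lemma, a holomorphic disk in $\widehat W$ with boundary on $N^*$ that is $C^1$-close to $u$ still lies in $W$. Hence, if all these disks are regular, $\cM_m$ is a manifold without boundary of dimension $n-1+m$.

An \textbf{injective point} of a curve $u$ is a point $\zeta$ with $\d u(\zeta)\neq0$ and $u^{-1}(u(\zeta))=\{\zeta\}$. Every non-constant sphere is a branched cover of a \textbf{simple} one, and simple spheres have injective points \cite[Proposition 2.5.1]{MS}.

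\begin{prop}\label{prop:generic}
There is an admissible $J$ for which all disks $u$ of degree one and all simple spheres $v$ in $W\setminus M$ are regular, and the map $(u,\zeta,v,\zeta')\mapsto(u(\zeta),v(\zeta'))$, with $\zeta\in\Int\D$ and $\zeta'\in S^2$, is transverse to the diagonal.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bishop}, disks of degree one that meet $O$ are regular and meet no non-constant sphere. The other disks of degree one map $\Int\D$ into $G$, and the spheres under consideration lie in $G$. By Lemma~\ref{lem:boundary}, a disk $u$ of degree one is injective and immersive along $\partial\D=u^{-1}(M)$. So all points near $\partial\D$ are injective points. Thus all the remaining curves have injective points in the region $G$, where $J$ is unconstrained, and the usual argument applies. We recall it.

Let $u$ be one of these disks or spheres, $\zeta$ an interior point of its domain, and $Q\subset G$ an open set containing the image of an injective point. Then the linear map
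\[
(\eta,\dot J)\longmapsto\big(D_u\eta+\tfrac12\dot J\circ\d u\circ i,\ \eta(\zeta)\big),\qquad\supp\dot J\subset Q,
\]
is onto; cf.\ \cite[Propositions 3.2.1 and 3.4.2]{MS}. Indeed, its image is closed, as $D_u$ is Fredholm. If $(\psi,e)$ annihilates the image, then $D_u^*\psi=0$ away from $\zeta$. Varying $\dot J$ shows that $\psi$ vanishes on an open set of injective points. So $\psi=0$ by unique continuation, and then $e=0$.

For a pair $(u,v)$, the two linear problems can be solved simultaneously. We first solve the one for $v$. We then solve the one for $u$, with $Q$ close to $u(\partial\D)$ and disjoint from the compact set $v(S^2)\subset G$; this does not affect $v$. Hence the universal moduli spaces of disks, of spheres, and of pairs with $u(\zeta)=v(\zeta')$ are all cut out transversely. The Sard--Smale theorem then provides a smooth $J$ as required, as in \cite[Chapter 3]{MS}.
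\end{proof}

Fix such a $J$. A simple sphere in $W\setminus M$ belongs to a manifold of unparametrized spheres of dimension $2n-4+2c_1$, so $c_1\geq2-n$. By semi-positivity,
\begin{equation}\label{eq:c1}
c_1\geq0\quad\text{for all spheres in } W\setminus M .
\end{equation}
Let $\cP$ be the space of tuples $([u],\zeta,[v,\zeta'])$, where $[u]\in\cM_2$, $v$ is a simple sphere in $W\setminus M$ with $c_1=0$, and $u(\zeta)=v(\zeta')$. It is a manifold of dimension
\[
(n+1)+2+(2n-2)-(2n+2)=n-1,
\]
and we define $\ev$ on it by $u(1)$. The manifolds $\cM_m$ with $m\leq0$ also have dimension at most $n-1$, whereas $\dim\cM_2=\dim N=n+1$.

Choose $a_0\in N^*$ with $h(a_0)<\delta$. By Lemma~\ref{lem:bishop}, $\ev\colon\cM_2\to N^*$ is a diffeomorphism over a neighborhood of $a_0$, with inverse $a\mapsto[u_a]$. The images of $\cP$ and of the $\cM_m$ with $m\leq 0$ avoid this neighborhood. None of these evaluation maps reaches $\partial N$. As $N_c\setminus B$ is connected, Sard's theorem therefore gives a path $\gamma\colon[0,1]\to N^*$ from $a_0$ to $\partial N$ such that:
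\begin{itemize}
\item[-] $\gamma$ is transverse to $\ev\colon\cM_2\to N^*$;
\item[-] $\gamma$ is disjoint from $\ev(\cP)$, and from $\ev(\cM_m)$ for all $m\leq0$.
\end{itemize}
Then
\[
\cM^\gamma=\{([u],s)\in\cM_2\times[0,1]\mid u(1)=\gamma(s)\}
\]
is a one-dimensional manifold whose only boundary point is $([u_{a_0}],0)$. Let $I$ be the connected component of this point.

\subsection{Compactness}

We use Gromov compactness in the following form \cite[Theorem 1.1]{FZ}. Consider a sequence of holomorphic disks for a tamed $J$, with bounded symplectic area, with images in a compact set, and with boundaries in a compact subset of a totally real submanifold. Then a subsequence converges to a stable map of genus zero, and the relative homotopy class is preserved.

The limit is a tree of disks and spheres, in which disks are joined to each other at boundary points and spheres are attached at interior points. Stability implies that every branch obtained by cutting a node has a non-constant component. On each component, the convergence is $C^\infty$ away from the nodes, after reparametrization.

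\begin{prop}\label{prop:compact}
$I$ is compact.
\end{prop}

\begin{proof}
Let $([u_\nu],s_\nu)$ be a sequence in $I$; we may assume $s_\nu\to s$. If infinitely many $u_\nu$ meet $O$, they are the Bishop disks $u_{\gamma(s_\nu)}$, and these converge to $u_{\gamma(s)}$. So we assume that no $u_\nu$ meets $O$. Their boundaries then lie in a compact subset of $N^*$, which we extend slightly past $\partial N$ to a totally real submanifold without boundary.

\emph{Area bound.} By Proposition~\ref{prop:collar}(a) and Stokes' theorem, $\int_\D u^*\Omega-T\int_{\partial\D}u^*\alpha$ is invariant under homotopies of maps $(\D,\partial\D)\to(W,N)$. Each $u_\nu$ is homotopic to a Bishop disk, and hence to a constant. Therefore
\[
\int_\D u_\nu^*\Omega=T\int_{\partial\D}u_\nu^*(f\,\d\vartheta)\leq2\pi T\sup f .
\]
A subsequence thus converges to a stable map in $W$ with boundary on $N^*$.

\emph{There are no boundary nodes.} The degrees of the disk components add up to one. By Lemma~\ref{lem:boundary}(b), exactly one disk component $u$ is non-constant, and it has degree one. Consider a branch attached to a boundary point of $u$. Its disks are constant. Its spheres are constant too, by induction along the branch, since a sphere through a point of $N\subset V$ is constant by Lemma~\ref{lem:boundary}(a). This contradicts stability, so there is no such branch. The convergence to $u$ is therefore smooth near $\partial\D$. Passing to a subsequence along which the marked points converge, and rotating, we get $u(1)=\gamma(s)$.

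\emph{There are no spheres.} The remaining components are spheres, forming trees attached to $u(\Int\D)\subset W\setminus M$. By Lemma~\ref{lem:boundary}(a), a sphere through a point of $W\setminus M$ lies in $W\setminus M$. Inductively, this holds for all sphere components $v_j$. If $m$ is the Maslov index of $u$, then
\[
2=m+2\sum_jc_1(v_j),
\]
and $c_1(v_j)\geq0$ by \eqref{eq:c1}. The case $m\leq0$ is excluded by the choice of $\gamma$. So $m=2$ and $c_1(v_j)=0$ for all $j$. If there were any sphere components, then by stability there would be a non-constant one, and one closest to $u$ in the tree would meet $u(\Int\D)$. Its underlying simple sphere would give $u(1)\in\ev(\cP)$, which is also excluded by the choice of $\gamma$.

The limit thus consists of $u$ alone, and $([u_\nu],s_\nu)\to([u],s)$ in $\cM^\gamma$. As $I$ is closed in $\cM^\gamma$, this concludes the proof.
\end{proof}

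\subsection{Obstruction to fillability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assuming that the filling exists, we have constructed a one-dimensional manifold $I$ with exactly one boundary point. By Proposition~\ref{prop:compact} it is compact, which is impossible.
\end{proof}

\end{document}
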